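\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pstep}[2]{\par\medskip\noindent Step #1.\ \emph{#2}\ }

\title{A Short Proof of Universal Nonexistence of\\Monotone Equilibrium in Multiunit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Sun, and Xu (2026) show that a single strictly risk-averse bidder can preclude admissible monotone equilibrium in uniform-price auctions, and any monotone equilibrium in discriminatory auctions, even with independent, full-support private values. We derive both theorems from one construction and one short argument. The key observation is that if each of a set of rival types wins often enough, then some types of the risk-averse bidder never beat them. The argument also strengthens the discriminatory theorem, which now holds for every supply of at least three units.
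\end{abstract}

\section{Introduction}\label{sec:introduction}

Government debt and electricity are commonly traded in auctions for many identical units. Winners either pay a common market-clearing price or pay what they bid. Equilibria of these auctions can rarely be computed, so it matters whether one may at least assume that bidders with higher values submit higher bids. With risk neutrality and independent private values, equilibria of this monotone kind exist \citep{McAdams2003,McAdams2006}.

\citet{HSX2026}, henceforth HSX, prove that any strict risk aversion destroys this guarantee. They take as given the number of bidders and their increasing concave utilities, one of which is strictly concave. Their first theorem provides, for each supply of three or more units, type densities under which uniform pricing has no admissible monotone equilibrium. Their second provides a supply, which depends on the utilities, and type densities under which discriminatory pricing has no monotone equilibrium. The densities are bounded above and away from zero.

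The two proofs are long and largely separate. For uniform pricing, HSX show that certain allocations become rare along a sequence of auctions. Unless the price is the highest losing bid, this takes a chain of estimates on the gaps between a bidder's own bids. For discriminatory pricing, they distinguish two cases. Nonexponential utility is handled by passing to a limit of equilibria and solving an auxiliary contest, and exponential utility by numerical estimates on large blocks of units.

We give a single four-step proof of both theorems. It makes no distinction among pricing rules or utility functions, takes no limit of equilibria, and determines no bid distribution. The same densities work for all the pricing rules. As a by-product, the discriminatory theorem holds for every supply of at least three units.

The idea is easiest to describe with three units. Bidder 1 is strictly risk averse. Her rival is either weak, with a small value for one unit, or strong, with high values for two. Bidder 1 is almost always of a high type. Her rare low types differ mainly in having a smaller second value, which makes them poorer and hence more eager for the surplus from a third unit.

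Every strong rival must win two units with probability bounded away from zero. This applies in particular to the strong rivals who bid least, so some high types of bidder 1 \emph{never} beat a strong rival. For these types a high third bid is a pure cost when the rival is strong, and they keep it below the weak rival's value. Every weak rival can then make a profit, so she too must win with probability bounded away from zero. By the same reasoning, some high types \emph{never} beat a weak rival. Under monotonicity, a low type would therefore win the third unit against neither rival. But she strictly prefers to compete for it.

Much of this construction is due to HSX: the weak and strong rivals, the wealth effect of an intermediate value, the tuning of the probability of a strong rival, the small uniform component in each distribution, and the arguments against overbidding. Our sequence of deviations follows their Example~2, a numerical discriminatory example with constant absolute risk aversion. That example works with average winning probabilities, which must be large enough for its payoff comparisons to hold. Our main contribution is to pass to types who lose with certainty, so that any positive bound suffices. A second ingredient is an outcome-by-outcome comparison of the low and high types, which allows us to assume monotonicity of the last bid only.

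Finding a sure loser at the bottom of a bid distribution is a familiar device in complete-information contests; see \citet{BKV1996} and the Tie and Zero Lemmas of \citet{Siegel2009}. Removing ties by a small increase in bids is also standard \citep{Reny1999,JacksonSwinkels2005}. The conflict between risk aversion and monotonicity goes back to \citet{McAdams2007}, whose uniform-price example has a satiated bidder. \citet{Reny2011} recovers existence by changing the order on types. We use none of these results in the proofs.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:uniform} gives the construction, the common argument, and the uniform-price theorem. Section~\ref{sec:discriminatory} deduces the discriminatory theorem, and Section~\ref{sec:conclusion} offers closing comments. Two elementary lemmas are proved in Appendix~\ref{app:proofs}.

\section{The model}\label{sec:model}

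The model is that of HSX. A seller offers $m\ge3$ identical units to $n\ge2$ bidders. The type of bidder $i$ is a vector of marginal values $t_i=(t_{i1},\ldots,t_{im})$ in
\[
T_m=\{x\in[0,1]^m:x_1\ge\cdots\ge x_m\}.
\]
Types are private and independent, and they have Lebesgue densities. A bidder who wins $q$ units has surplus $t_{i1}+\cdots+t_{iq}$ minus her payment, and she maximizes the expected utility of surplus. Each utility $u_i:\R\to\R$ is strictly increasing and concave, hence continuous, and $u_1$ is strictly concave. The utilities are fixed throughout.

Bid vectors belong to $B_m=\{b\in\R_+^m:b_1\ge\cdots\ge b_m\}$. All unit bids are ranked by amount. Equal bids of different bidders are ranked by one uniformly random priority order, independent of types, and equal bids of one bidder are ranked by index. The top $m$ bids are accepted. Write $b_{(k)}$ for the $k$th highest of all bids. By a \emph{pricing rule} we mean one of the following.
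\begin{itemize}
\item \emph{Uniform pricing} with $\alpha\in[0,1]$ charges $(1-\alpha)b_{(m)}+\alpha b_{(m+1)}$ for each unit. This is the lowest winning bid if $\alpha=0$ and the highest losing bid if $\alpha=1$.
\item \emph{Discriminatory pricing} charges for each unit the bid that won it.
\end{itemize}
Three facts are immediate for every pricing rule. In each, the rivals' bids and the priority order are held fixed.
\begin{enumerate}
\item[(F1)] A bidder wins her $k$th unit if and only if at most $m-k$ rival bids rank ahead of her $k$th bid. Her other bids play no role, and a higher $k$th bid can only help.
\item[(F2)] The price of a unit is at most the bid that won it and at least every rejected bid.
\item[(F3)] If a bidder changes her bids and none rises by more than $\eta\ge0$, then the price of any unit she keeps rises by at most $\eta$.
\end{enumerate}

An \emph{equilibrium} is a profile of measurable pure strategies $\sigma_i:T_m\to B_m$ under which almost every type best responds. It is \emph{monotone} if each $\sigma_i$ is nondecreasing, in the coordinatewise orders, on a set of probability one. It is \emph{admissible} if, for almost every type, no lottery over $B_m$ weakly dominates the prescribed bid. It is a \emph{no-overbidding equilibrium} if $\sigma_i(t_i)\le t_i$ almost surely for each $i$; deviations remain unrestricted. In such an equilibrium, we call a type \emph{regular} if she best responds and does not overbid. Almost all types are regular. By (F2), a bidder who does not overbid earns nonnegative surplus on each unit she wins.

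We write $\one=(1,\ldots,1)$, and $U_A$ denotes the uniform distribution on $A$.

\section{Uniform-price auctions}\label{sec:uniform}

Our first result is Theorem~1 of HSX, together with their extension to intermediate prices.

\begin{theorem}[Uniform pricing]\label{thm:uniform}
For every $n\ge2$ and $m\ge3$, there are independent type distributions, with densities bounded above and away from zero on $T_m$, such that for no $\alpha\in[0,1]$ does uniform pricing have an admissible monotone equilibrium.
\end{theorem}

We use two lemmas, both valid under every pricing rule. The first is the usual capping argument, as in Lemmas~1 and~2 of HSX.

\begin{lemma}\label{lem:caps}
Fix a type $t_i$, the rivals' bids, and the priority order. Replacing a bid vector $b$ by $\widehat b$, where $\widehat b_k=\min\{b_k,t_{ik}\}$, does not lower surplus. It strictly raises surplus if $b$ wins some unit $k$ at a price above $t_{ik}$.
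\end{lemma}

The second turns a lower bound on bidder 2's chance of winning into a set of types of bidder 1 who are certain to lose.

\begin{lemma}\label{lem:losers}
Fix a no-overbidding equilibrium, $k\in\{1,\ldots,m\}$, and a set $A$ of types of bidder 2 with positive probability. Suppose that every regular type in $A$ wins at least $k$ units with probability at least $\pi$. Then bidder 1 has a set of regular types, of probability at least $\pi$, each of which almost surely wins at most $m-k$ units conditional on $t_2\in A$.
\end{lemma}

The following example serves for both theorems.

\begin{example}\label{exam:main}
Let $v=1/4$ and $K=(m-2)v$. Measure bidder 1's utility relative to the surplus $K$ by setting
\[
g(x)=u_1(K+x)-u_1(K).
\]
For parameters $0<a<c<z<v$, bidder 1's high and low benchmark types and bidder 2's weak and strong benchmark types are
\[
\begin{aligned}
t^H&=(v,\ldots,v,v,z),&\qquad t^W&=(c,0,0,\ldots,0),\\
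t^L&=(v,\ldots,v,z,z),& t^S&=(1,1,0,\ldots,0).
\end{aligned}
\]
Thus $t^H$ and $t^L$ differ only in coordinate $m-1$, and both value the first $m-2$ units at $K$. Put $\rho=g(z)/g(v)\in(0,1)$. We choose the parameters, and a probability $\delta\in(0,1)$ of a strong rival, so that
\begin{align}
(1-\delta)g(v+z)+\delta g(-(m-2)a)&<(1-\delta)g(v),\label{eq:high}\\
(1-\delta)g(2z-mc)+\delta g(-(m-2)c)&>\rho(1-\delta)g(v+z).\label{eq:low}
\end{align}
To see that this can be done, let
\[
A_H=g(v+z)-g(v)>0,\qquad A_L(c)=g(2z-mc)-\rho g(v+z).
\]
As $z\downarrow0$, the ratio $A_H/z$ tends to the right derivative $g'_+(v)$, while $A_L(0)/z$ tends to $2g'_+(0)-g'_+(0)=g'_+(0)$. These limits are finite, and $g'_+(v)<g'_+(0)$ by strict concavity. Fix $z\in(0,v)$ with $A_H<A_L(0)$, and then $c\in(0,z)$ with $A_H<A_L(c)$. Since $m\ge3$, we have $g(-(m-2)c)<0$, so some $\delta\in(0,1)$ satisfies
\[
A_H<-\frac{\delta}{1-\delta}\,g(-(m-2)c)<A_L(c).
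\]
The right inequality is \eqref{eq:low}. The left inequality gives \eqref{eq:high} for $a<c$ close enough to $c$.

Now let $0<\varepsilon<\min\{a,\,c-a,\,(z-c)/2,\,1/12\}$. For $x\in T_m$, the set $N(x)=\{y\in T_m:\|y-x\|_\infty<\varepsilon\}$ has positive volume. Define
\[
H=N(t^H),\qquad L=N(t^L-2\varepsilon\one),\qquad W=N(t^W),\qquad S=N(t^S).
\]
Each type in $L$ lies below each type in $H$. Let
\[
\mu_1=U_H,\qquad \mu_2=(1-\delta)U_W+\delta U_S,\qquad \mu_i=U_{N(0)}\quad(i\ge3).
\]
Types are drawn independently, that of bidder $i$ from $(1-\varepsilon)\mu_i+\varepsilon U_{T_m}$. The densities are bounded above and away from zero on $T_m$. In particular, $L$ has positive probability.
\end{example}

\begin{proposition}\label{prop:main}
For all sufficiently small $\varepsilon$ and every pricing rule, uniform or discriminatory, Example~\ref{exam:main} admits no no-overbidding equilibrium in which bidder 1's last bid $\sigma_{1m}$ is nondecreasing on a set of probability one.
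\end{proposition}

\begin{proof}
Let $\sigma$ be such an equilibrium, and normalize $u_2(0)=0$. We write $o(1)$ for an error whose size is bounded by a function of $\varepsilon$ that vanishes as $\varepsilon\downarrow0$. This function never depends on the pricing rule, the equilibrium, or the type and bid under discussion.

For $J\in\{L,H\}$ and $b\in B_m\cap[0,1]^m$, let $\Pi_J(b)$ be the expectation of $g(\text{surplus}-K)$ when the benchmark type $t^J$ bids $b$ and the rivals follow $\sigma$, with types drawn from $\mu_{-1}=\mu_2\otimes\cdots\otimes\mu_n$. Let $\Pi_J^*$ be the supremum of $\Pi_J$ over these bids. The rivals' actual distribution is a mixture that puts weight at least $1-n\varepsilon$ on $\mu_{-1}$. Replacing $t^J$ by a type in $J$ changes surplus by at most $3m\varepsilon$, and all surpluses lie in $[-m,m]$, where $u_1$ is bounded and uniformly continuous. Optimality therefore gives
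\begin{equation}\label{eq:optimal}
\Pi_J(\sigma_1(t_1))\ge\Pi_J^*-o(1)\qquad\text{for every regular }t_1\in J.
\end{equation}
Events that are null for the rivals' actual distribution are also null for $\mu_{-1}$.

Under $\mu_{-1}$, almost surely the only rival bids that can reach $\varepsilon$ are a strong rival's first two bids and a weak rival's first bid, which is below $c+\varepsilon$. Consider the flat bids $\varepsilon\one$ and $(c+\varepsilon)\one$. Both win at least $m-2$ units against $S$. Against $W$, the first wins at least $m-1$ units and the second wins all $m$. Any further unit adds surplus, because $c+\varepsilon<z$. By (F2),
\begin{align}
\Pi_H^*&\ge(1-\delta)g(v)-o(1),\label{eq:high-lower}\\
\Pi_L^*&\ge(1-\delta)g(2z-mc)+\delta g(-(m-2)c)-o(1).\label{eq:low-lower}
\end{align}

\pstep{1}{Some high types never beat a strong rival.}
A regular type in $S$ can bid $(1/3,1/3,0,\ldots,0)$, which never gives negative surplus. With probability at least $1-n\varepsilon$, all other bids are below $v+\varepsilon<1/3$, and her surplus is at least $4/3-2\varepsilon$. In equilibrium her surplus is at most $m$, and it is at most $1$ unless she wins two or more units. Her probability $\pi$ of doing so must therefore satisfy
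\[
u_2(1)+\pi u_2(m)\ge u_2(4/3)-o(1).
\]
Put $\theta=[u_2(4/3)-u_2(1)]/[2u_2(m)]>0$. Then $\pi\ge\theta+\varepsilon$ for small $\varepsilon$. Apply Lemma~\ref{lem:losers} with $A=S$ and $k=2$. Since $\Prb(t_1\notin H)\le\varepsilon$, we obtain a set $H_S\subseteq H$ of regular types, of probability at least $\theta$, that almost surely win at most $m-2$ units against $S$.

\pstep{2}{These types bid less than $a$ for the last unit.}
Let $b=\sigma_1(t_1)$ with $t_1\in H_S$. With this bid, $t^H$ earns surplus at most $K+v+z$ against $W$ and at most $K$ against $S$. By \eqref{eq:optimal},
\begin{equation}\label{eq:high-upper}
\Pi_H^*\le(1-\delta)g(v+z)+o(1).
\end{equation}
Suppose $b_m\ge a$. This last bid is rejected against $S$, so by (F2) each unit won there costs at least $a$. The surplus of $t^H$ against $S$ is then at most $(m-2)(v-a)=K-(m-2)a$. Hence $\Pi_H(b)$ is at most the left side of \eqref{eq:high}. For small $\varepsilon$, this contradicts \eqref{eq:optimal} and \eqref{eq:high-lower}. Thus $\sigma_{1m}<a$ on $H_S$.

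\pstep{3}{Some high types never beat a weak rival.}
A regular type in $W$ can bid $(a,0,\ldots,0)$, which never gives negative surplus. With probability at least $\theta-n\varepsilon$, we have $t_1\in H_S$ and $t_i\in N(0)$ for all $i\ge3$. At most $m-1$ opposing bids then reach $a$, so she wins a unit and earns at least $c-a-\varepsilon$. Her equilibrium probability $\pi$ of winning a unit must therefore satisfy
\[
\pi u_2(m)\ge\theta u_2(c-a)-o(1).
\]
Thus $\pi\ge2\varepsilon$ for small $\varepsilon$. Lemma~\ref{lem:losers}, with $A=W$ and $k=1$, gives a set $H_W\subseteq H$ of probability at least $\varepsilon$ whose types almost surely win at most $m-1$ units against $W$.

\pstep{4}{A low type has a profitable deviation.}
The sets $L$, $H_S$, and $H_W$ have positive probability, so each contains a regular type from the set on which $\sigma_{1m}$ is nondecreasing. Let $b$ be the bid of such a type in $L$. Then $b_m$ is no higher than the last bid of a type in $H_S$, and no higher than the last bid of a type in $H_W$. By (F1), $b$ almost surely wins at most $m-1$ units, against both $S$ and $W$.

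We claim that $\Pi_L(b)\le\rho\Pi_H(b)$, and we check this outcome by outcome. If $b$ wins at most $m-2$ units, then $g(\text{surplus}-K)$ is the same nonpositive number for $t^L$ and $t^H$, and the inequality follows from $\rho<1$. If $b$ wins $m-1$ units for a total payment $P\ge0$, concavity gives
\[
g(z)-g(z-P)\ge g(v)-g(v-P)\ge\rho\,[g(v)-g(v-P)].
\]
Since $g(z)=\rho g(v)$, it follows that $g(z-P)\le\rho g(v-P)$, which proves the claim.

By \eqref{eq:optimal}, the claim, and \eqref{eq:high-upper},
\[
\Pi_L^*-o(1)\le\Pi_L(b)\le\rho\Pi_H^*\le\rho(1-\delta)g(v+z)+o(1).
\]
For small $\varepsilon$, this contradicts \eqref{eq:low} and \eqref{eq:low-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take the distributions of Example~\ref{exam:main}, with $\varepsilon$ as in Proposition~\ref{prop:main}. It remains to show that admissibility excludes overbidding. Suppose $b_k>t_{ik}$, and let every rival bid the same amount $r\in(t_{ik},b_k)$ for every unit. Then $b$ wins unit $k$ and some bid $r$ is rejected, so the price exceeds $t_{ik}$. By Lemma~\ref{lem:caps}, $\widehat b$ weakly dominates $b$.
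\end{proof}

\begin{remark}
Proposition~\ref{prop:main} includes the stronger form of Theorem~\ref{thm:uniform} noted by HSX, in which admissibility is weakened to no overbidding and only bidder 1's last bid is required to be monotone.
\end{remark}

\section{Discriminatory auctions}\label{sec:discriminatory}

Theorem~2 of HSX asserts nonexistence for some supply $m\ge3$, chosen after the utilities. Proposition~\ref{prop:main} gives it for every such supply.

\begin{theorem}[Discriminatory pricing]\label{thm:discriminatory}
For every $n\ge2$ and $m\ge3$, there are independent type distributions, with densities bounded above and away from zero on $T_m$, under which discriminatory pricing has no equilibrium in which bidder 1's last bid is nondecreasing on a set of probability one. In particular, it has no monotone equilibrium.
\end{theorem}

\begin{proof}
Use the same distributions as for Theorem~\ref{thm:uniform}. By Proposition~\ref{prop:main}, it suffices to show that every equilibrium is a no-overbidding equilibrium. We argue as HSX do. By Lemma~\ref{lem:caps}, a type who wins with an overbid with positive probability gains strictly by capping her bids. In equilibrium, therefore, almost surely no overbid is accepted.

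Suppose that bidder $i$ overbids with positive probability. Then for some $k$ and some rational $r>0$, the event $t_{ik}<r<\sigma_{ik}(t_i)$ has positive probability. By independence and full support, so does its intersection with the event that all values of all her rivals are below $r$. On this intersection, either her $k$th bid is accepted or some rival bid above $r$ is accepted. In both cases an overbid is accepted, which is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two nonexistence theorems have a common cause. Some high types of the risk-averse bidder concede entirely to a strong rival, and some concede entirely to a weak one. Monotonicity would make a low type give up the last unit to both, although she gains more utility from that unit than the high types do. The payment rule enters this reasoning only through (F2) and (F3), and the formats differ only in why bidders do not overbid. We have not revisited the supplementary results of HSX on two-unit existence, all-pay auctions, and finite bid grids.

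\appendix
\section{Proofs of the lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
The vector $\widehat b$ belongs to $B_m$, and by (F1) it wins no unit that $b$ does not win. We compare the contribution of each unit to surplus. By (F3), a unit won under both vectors costs no more under $\widehat b$.

Suppose unit $k$ is won only under $b$. Then $\widehat b_k=t_{ik}$ by (F1). Since the bidder wins fewer units, some rival bid is rejected under $b$ and accepted under $\widehat b$. This rival bid is at least $t_{ik}$, because $\widehat b_k$ is rejected. By (F2), unit $k$ cost at least $t_{ik}$ under $b$, so losing it does not lower surplus.

Finally, all contributions are nonnegative under $\widehat b$. A contribution that was negative under $b$ therefore rises strictly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:losers}]
After removing a null set, we may assume that all types in $A$ are regular. Put $j=m-k+1$ and
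\[
s=\inf_{t_2\in A}\sigma_{2k}(t_2).
\]
Bidder 1's $j$th bid and bidder 2's $k$th bid cannot both be accepted, so if either is accepted, it is at least as high as the other. By independence, the hypothesis implies $\Prb(\sigma_{1j}(t_1)\le x)\ge\pi$ for every $x\in\sigma_{2k}(A)$. Distribution functions are right continuous, so $\Prb(\sigma_{1j}(t_1)\le s)\ge\pi$. Since $t_{1j}$ has no atoms, the set of regular types with
\[
\sigma_{1j}(t_1)\le s\qquad\text{and}\qquad t_{1j}\ne s
\]
has probability at least $\pi$.

Fix a type in this set and let $b=\sigma_1(t_1)$. Let $Z$ be the set of rival type profiles with $t_2\in A$ at which $b$ wins unit $j$ for at least one priority order. It suffices to show that $\Prb(Z)=0$. Suppose otherwise. On $Z$ we have $\sigma_{2k}(t_2)\le b_j\le s\le\sigma_{2k}(t_2)$, so the two bids tie at $s$. As the type does not overbid, $t_{1j}>s$. Let $Z'$ be the event that $Z$ occurs and bidder 2 has priority over bidder 1. Then $\Prb(Z')=\Prb(Z)/2>0$, and $b$ loses unit $j$ on $Z'$.

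Consider the deviation $b+\eta\one$ with $\eta>0$. By (F1), at most $m-j$ rival bids exceed $s$ on $Z$, so the deviation wins unit $j$ there for every priority order. In every outcome it keeps all units won by $b$, at prices higher by at most $\eta$, by (F3). Each new unit $l$ costs at most $b_l+\eta\le t_{1l}+\eta$, by (F2). If $X$ denotes the surplus from $b$, the surplus from the deviation is therefore at least
\[
X+(t_{1j}-s)I_{Z'}-m\eta,
\]
where $I_{Z'}$ is the indicator of $Z'$. By bounded convergence, the expected utility of this lower bound tends, as $\eta\downarrow0$, to
\[
\E\bigl[u_1\bigl(X+(t_{1j}-s)I_{Z'}\bigr)\bigr]>\E[u_1(X)].
\]
The deviation is thus profitable for small $\eta$, contrary to the regularity of $t_1$.
\end{proof}

\end{document}
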